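\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,fullpage,amsmath,amsthm}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{%
  \begin{minipage}{0.96\textwidth}\textsc{#1}\\
  \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\begin{document}
\title{Approximate Covers and Seeds, One Position at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
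A string is a $k$-approximate cover of a text $T$ if every position of $T$ lies
in a factor at distance at most $k$ from it. It is a $k$-approximate seed if it
covers some superstring of $T$ in this way. K\k{e}dzierski and Radoszewski (2020)
showed how to find the least such $k$ for every factor of a text of length $n$,
under weighted edit distance, in $\Oh(n^3\sqrt{n\log n})$ time.

We give a short, self-contained proof of their theorem with the better bound
$\Oh(n^3\log n)$. For each factor we compute the cost of covering each single
position. These costs are the row minima of one Monge matrix, so the textbook
dynamic program and repeated halving suffice to find them. We also replace the
two NP-hardness reductions of the same authors, for covers and for seeds under
Hamming distance, by one shorter reduction.
\end{abstract}

\section{Introduction}
Quasiperiodicity~\cite{AE} describes strings that are assembled from possibly
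overlapping copies of a shorter string. If the copies fill the text exactly, the
shorter string is a \emph{cover}~\cite{AFI}. If they may stick out at the ends,
it is a \emph{seed}~\cite{IMP}. See~\cite{MS} for a survey.

One error can destroy a cover, so it is natural to let each copy be at distance
at most $k$ from the original. Sim et al.~\cite{SPKL} studied such approximate
covers, and Christodoulakis et al.~\cite{CIPS} studied approximate seeds. Both
problems are NP-hard under weighted edit distance. In their \emph{restricted}
versions the candidates are the factors of the text, and the least feasible $k$
is sought for each of them. The two papers solve these versions in $\Oh(n^4)$
time.

K\k{e}dzierski and Radoszewski~\cite[Theorem~4.5]{KR} lowered the time to
$\Oh(n^3\sqrt{n\log n})$.\footnote{Statement numbers and comparisons refer to the
arXiv version of~\cite{KR}.} This theorem is our main subject; we know of no later
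improvement or simplification of it. Their proof selects regularly spaced special
points, stores lists of Pareto-optimal alignments starting at them, and tabulates
short alignments separately. A second dynamic program then assembles occurrences
into a cover, with the help of on-line range-minimum queries and binary searches
in the lists. Another algorithm over the same lists finds the
\emph{$k$-coverage} of each factor, which is the number of positions that it
covers with threshold $k$.

Our starting point is that occurrences never need to be assembled. They may
overlap freely, so each position can choose its own cheapest occurrence. For a
fixed position $p$, the two ends of the occurrence are constrained independently:
one lies to the left of $p$ and the other to the right. Cutting the candidate in
two therefore splits the optimization in two, and each half is shared by many
candidates. This removes all the machinery listed above and gives the following
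results.

\begin{enumerate}
\item Under weighted edit distance, restricted approximate covers and seeds, as
well as the $k$-coverage of all factors, can be computed by one algorithm in
$\Oh(n^3\log n)$ time. This strengthens Theorems~4.3 and~4.5 of~\cite{KR}.
(See Sections~\ref{sec:grid} and~\ref{sec:main}.)
\item Under Levenshtein distance, the time drops to $\Oh(n^3)$. In~\cite{KR} this
bound is obtained for $k$-coverage only. (See Section~\ref{sec:lev}.)
\item One reduction shows that, under Hamming distance, deciding the existence
of a $k$-approximate cover or seed of a given length is NP-complete for binary
strings. These are Theorems~5.6 and~5.9 of~\cite{KR}. (See Section~\ref{sec:np}.)
\end{enumerate}

Our tools are classical; the contribution lies in applying them to the costs of
single positions. Cutting an alignment at a middle row is due to
Hirschberg~\cite{Hir}. Uncrossing of shortest paths in grids goes back at least
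to Fuchs et al.~\cite{FKU}. The resulting Monge structure was combined with
divide and conquer by Aggarwal and Park~\cite{AP} and by Apostolico et
al.~\cite{AALM}. Schmidt~\cite{Sch} used such grids to find approximate repeats,
and Landau and Ziv-Ukelson~\cite{LZ} shared one distance matrix among many
alignments. Splitting all intervals at recursively chosen midpoints is a standard
device for range queries~\cite{AS}. In the hardness proof, the choice of the
starting problem and the use of a synchronizing marker come from~\cite{KR}.

We do not revisit the Hamming-distance algorithms of~\cite{KR}. Nor do we consider
the approximate covers of Amir et al.~\cite{ALLP}, which are exact covers of a
corrected text.

\section{Preliminaries}
Let $T=T[0]\cdots T[n-1]$ be a nonempty string, and write $T[i..j)$ for its factor
$T[i]\cdots T[j-1]$. Insertions, deletions and substitutions have arbitrary
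nonnegative costs, which may depend on the letters involved, and matching equal
letters is free. Costs are looked up, added and compared in constant time. The
\emph{edit distance} $\ed(X,Y)$ is the least cost of an alignment of $X$ with $Y$.
For metric costs this is also the least cost of a sequence of edits turning $X$
into $Y$~\cite{WF}. Unit costs give the \emph{Levenshtein distance}. For $|X|=|Y|$,
the \emph{Hamming distance} $\Ham(X,Y)$ counts the mismatching positions.

Fix one of these distances. A \emph{$k$-occurrence} of $C$ in $T$ is an interval
$[i..j)$ such that the distance from $C$ to $T[i..j)$ is at most $k$. The
\emph{$k$-coverage} of $C$ is the number of positions lying in its
$k$-occurrences. If it equals $n$ and $|C|<n$, then $C$ is a
\emph{$k$-approximate cover} of $T$. If $2|C|\le n$ and $C$ is a $k$-approximate
cover of $XTY$ for some strings $X,Y$, then $C$ is a \emph{$k$-approximate seed}
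of $T$.

\defproblem{Restricted Approximate Covers/Seeds}
{A string $T$ of length $n$ and the edit costs}
{For each factor of admissible length, the least $k$ that makes it a
$k$-approximate cover/seed of $T$}

\defproblem{General $k$-Approximate Cover/Seed}
{A string $T$, a length $c$ and a threshold $k$}
{Whether some string of length $c$ is a $k$-approximate cover/seed of $T$}

\subsection{Algorithmic Toolbox for Edit Distance}
A \emph{grid} has a vertex $(r,x)$ for every row $r$ and column $x$ in
$\{0,\ldots,n\}$. Weighted edges lead from $(r,x)$ to $(r+1,x)$, $(r,x+1)$ and
$(r+1,x+1)$, whenever these vertices exist. Let $\dist(u,v)$ be the least weight of
a path from $u$ to $v$, or $\infty$ if there is none. A grid is acyclic, so within
a band of $h$ rows the usual dynamic program finds all distances from one vertex,
or to one vertex, in $\Oh(hn)$ time.

In the grid $G_T$, the three edges above carry the costs of deleting $T[r]$,
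inserting $T[x]$ and replacing $T[r]$ by $T[x]$, respectively. Its paths from
$(a,i)$ to $(b,j)$ are exactly the alignments of $T[a..b)$ with $T[i..j)$.

We use two standard lemmas, whose proofs we include.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $P$ be a path from $(a,i)$ to $(b,j)$ in a grid, and $P'$ a path from $(a,i')$
to $(b,j')$. There are two paths of the same total weight, one from
$(a,\min(i,i'))$ to $(b,\min(j,j'))$ and one from $(a,\max(i,i'))$ to
$(b,\max(j,j'))$.
\end{lemma}
\begin{proof}
Up to symmetry, the only nontrivial case is $i<i'$ and $j>j'$. Then $P$ starts to
the left of $P'$ and ends to its right. Both paths stay between rows $a$ and $b$
of a plane graph, so they share a vertex. Exchange their parts after that vertex.
\end{proof}

A real matrix $M$ is \emph{Monge} if $M[p,x]+M[q,y]\le M[p,y]+M[q,x]$ for all
$p<q$ and $x<y$. A sum of Monge matrices is Monge.

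\begin{lemma}[Row minima]\label{lem:minima}
Given constant-time access to an $n\times(n+1)$ Monge matrix, the minima of all
its rows can be found in $\Oh(n\log n)$ time.
\end{lemma}
\begin{proof}
Let $y$ and $x$ be the columns of the leftmost minima of rows $p$ and $q$,
respectively, where $p<q$. If $x<y$, then $M[p,x]>M[p,y]$ and $M[q,y]\ge M[q,x]$,
contradicting the Monge inequality. Hence $y\le x$. So scan the middle row for its
leftmost minimum, in column $z$ say. Recurse on the earlier rows with the columns
up to $z$, and on the later rows with the columns from $z$ on. Each of the
$\Oh(\log n)$ levels of recursion reads $\Oh(n)$ entries.
\end{proof}

\section{Computing Covers and Seeds under Edit Distance}
We say that a path \emph{covers} position $p\in\{0,\ldots,n-1\}$ if it starts in a
column $i\le p$ and ends in a column $j>p$. All our algorithmic results come from
the following problem.

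\defproblem{Position Costs}
{A grid with arbitrary edge weights}
{For all rows $a\le b$ and all positions $p$, the least weight $K_{a,b}[p]$ of a
path from row $a$ to row $b$ that covers $p$}

In the grid $G_T$ we have, by definition,
\begin{equation}\label{eq:meaning}
K_{a,b}[p]\le k\quad\Longleftrightarrow\quad
p\text{ lies in a $k$-occurrence of }T[a..b).
\end{equation}

\subsection{Position Costs in a Grid}\label{sec:grid}
Fix a row $m$. For rows $a\le m\le b$, a position $p$ and a column $x$, let
\[
U_a[p,x]=\min_{i\le p}\dist\bigl((a,i),(m,x)\bigr),\qquad
V_b[p,x]=\min_{j>p}\dist\bigl((m,x),(b,j)\bigr).
\]
These values are finite, since $i=0$ and $j=n$ are always allowed. Every path from
row $a$ to row $b$ visits row $m$, so
\begin{equation}\label{eq:split}
K_{a,b}[p]=\min_x\,\bigl(U_a[p,x]+V_b[p,x]\bigr).
\end{equation}

\begin{lemma}\label{lem:monge}
The matrices $U_a$ and $V_b$ are Monge.
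\end{lemma}
\begin{proof}
Let $p<q$ and $x<y$. Take paths attaining $U_a[p,y]$ and $U_a[q,x]$; they start in
columns $i\le p$ and $i'\le q$. Lemma~\ref{lem:uncross} turns them into a path from
column $\min(i,i')\le p$ to $(m,x)$ and a path from column $\max(i,i')\le q$ to
$(m,y)$. The new paths weigh at least $U_a[p,x]$ and $U_a[q,y]$, which gives the
Monge inequality.

Likewise, paths attaining $V_b[p,y]$ and $V_b[q,x]$ end in columns $j>p$ and
$j'>q$. After uncrossing, $(m,x)$ is joined to column $\min(j,j')>p$ and $(m,y)$ to
column $\max(j,j')>q$. These paths weigh at least $V_b[p,x]$ and $V_b[q,y]$.
\end{proof}

Thus $K_{a,b}$ is the vector of row minima of the Monge matrix $U_a+V_b$.
Algorithm~\ref{alg} uses this for all pairs $a\le b$ that enclose the middle row,
and handles the other pairs recursively. The sum $U_a+V_b$ is never written down:
its entries are evaluated when they are read.

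\begin{algorithm}[ht]
\lIf{$\ell>r$}{\KwSty{return}}
$m:=\lfloor(\ell+r)/2\rfloor$\;
compute $U_\ell,\ldots,U_m$ and $V_m,\ldots,V_r$\;\label{l:tables}
\ForEach{$(a,b)$ with $\ell\le a\le m\le b\le r$}{
  $K_{a,b}:={}$the row minima of $U_a+V_b$\;\label{l:minima}
}
$\Solve(\ell,m-1)$; $\Solve(m+1,r)$\;
\caption{$\Solve(\ell,r)$ computes $K_{a,b}$ for all $\ell\le a\le b\le r$.}
\label{alg}
\end{algorithm}

\begin{proposition}\label{prop:costs}
\textsc{Position Costs} can be solved in $\Oh(n^3\log n)$ time.
\end{proposition}
\begin{proof}
Run $\Solve(0,n)$. It is correct by~\eqref{eq:split}, because every pair $a\le b$
encloses $m$ or lies entirely on one side of it.

Consider a call with $h=r-\ell+1$ rows. For each column $x$, we compute the
distances to and from $(m,x)$ within these rows. Their prefix minima in row $a$
give $U_a[\cdot,x]$, and their suffix minima in row $b$ give $V_b[\cdot,x]$. This
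takes $\Oh(hn)$ time per column, so all the matrices are built in $\Oh(hn^2)$
time. By Lemmas~\ref{lem:minima} and~\ref{lem:monge}, the loop takes
$\Oh(h^2n\log n)$ time.

The calls at depth $d$ have disjoint sets of rows, each of size at most
$(n+1)/2^d$. Together they take $\Oh(n^3+2^{-d}n^3\log n)$ time. The sum over the
$\Oh(\log n)$ depths is $\Oh(n^3\log n)$.
\end{proof}

\subsection{Restricted Approximate Covers and Seeds}\label{sec:main}
Covers can be read off from~\eqref{eq:meaning}. In~\cite{KR}, seeds are reduced to
covers by padding $T$ with wildcards, and Proposition~\ref{prop:costs} applies to
the padded text as well. To keep the proof self-contained, we argue directly from
the definition instead. Let $G_T^\circ$ be $G_T$ with the weights of the vertical
edges in columns $0$ and $n$ set to zero.

\begin{lemma}\label{lem:seed}
A factor $C=T[a..b)$ with $2|C|\le n$ is a $k$-approximate seed of $T$ if and only
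if, in $G_T^\circ$, we have $K_{a,b}[p]\le k$ for all $p$.
\end{lemma}
\begin{proof}
Suppose that $C$ is a $k$-approximate cover of $XTY$. Given a position $p$ of $T$,
align $C$ optimally with a $k$-occurrence containing it. If the occurrence meets
$X$, replace the part of the alignment inside $X$ by free steps down column $0$.
Do the same with $Y$ and column $n$. The result is a path from row $a$ to row $b$,
of weight at most $k$, that covers $p$.

Conversely, take an inclusion-minimal family of such paths that covers all
positions. By minimality, exactly one of them starts in column $0$, and exactly
one (possibly the same) ends in column $n$. Let $X$ be the prefix of $C$ that the
former deletes in column $0$, and $Y$ the suffix of $C$ that the latter deletes in
column $n$. Replace these free deletions by exact matches with $X$ and $Y$ in the
text $XTY$. The family uses no other modified edge, so it now gives
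$k$-occurrences of $C$ that cover $XTY$.
\end{proof}

\begin{theorem}\label{thm:main}
Under weighted edit distance, all restricted approximate covers and seeds of a
string of length $n$ can be found in $\Oh(n^3\log n)$ time. For any given $k$, so
can the $k$-coverage of all its factors.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:costs} to $G_T$. By~\eqref{eq:meaning}, the least
threshold for which $T[a..b)$ is an approximate cover is $\max_p K_{a,b}[p]$, and
its $k$-coverage is the number of positions $p$ with $K_{a,b}[p]\le k$. By
Lemma~\ref{lem:seed}, the same maximum computed in $G_T^\circ$ is the least
threshold for which it is an approximate seed. These scans take $\Oh(n)$ time per
factor.
\end{proof}

\subsection{The Case of Levenshtein Distance}\label{sec:lev}
For unit costs the logarithm can be removed. Only here do we use the algorithm of
Aggarwal et al.~\cite{SMAWK}, which finds the row minima of an $s\times t$ Monge
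matrix in $\Oh(s+t)$ time, given constant-time access to its entries.

\begin{proposition}
Under Levenshtein distance, the problems of Theorem~\ref{thm:main} can be solved
in $\Oh(n^3)$ time.
\end{proposition}
\begin{proof}
Consider a call with $h$ rows, in $G_T$ or $G_T^\circ$. Going down column $p$ and
then one step to the right shows that $K_{a,b}[p]\le b-a+1\le h$. An optimal path
thus has at most $h$ horizontal edges and fewer than $h$ diagonal ones, so it stays
within $2h$ columns of $p$.

Divide the positions into $\Oh(n/h)$ groups of at most $h$ consecutive ones. For
each group, build the matrices and run the loop in the subgrid formed by the
$\Oh(h)$ columns within distance $2h$ of the group. This takes $\Oh(h^3)$ time for
the matrices and, by~\cite{SMAWK}, $\Oh(h)$ time for each of the $\Oh(h^2)$ pairs.
The call now costs $\Oh(nh^2)$. Hence depth $d$ costs $\Oh(2^{-d}n^3)$, and the
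total is $\Oh(n^3)$.
\end{proof}

\section{NP-hardness of General Covers and Seeds under Hamming Distance}
\label{sec:np}
As in~\cite{KR}, we start from the consensus problem.

\defproblem{Hamming String Consensus}
{Binary strings $S_1,\ldots,S_m$ of common length $\ell$, and an integer
$0\le k\le\ell$}
{Whether some binary string $S$ has $\Ham(S,S_i)\le k$ for every $i$}

\begin{fact}[Frances and Litman~\cite{FL}]
The problem above is NP-complete.
\end{fact}

Put $t=2k+1$ and $N=\ell+t(t+2)$. We encode a string $S$ of length $\ell$ as
\[
\gamma(S)=S\,(10^t)^t\,1^t\,0^N,
\]
which has length $c=2N$. For a string $Z$ of length $c$, let $\rot_d(Z)$ be the
cyclic shift given by $\rot_d(Z)[x]=Z[(x+d)\bmod c]$.

\begin{lemma}\label{lem:sync}
If $|S|=|S'|=\ell$ and $0<d<c$, then
$\Ham\bigl(\gamma(S),\rot_d(\gamma(S'))\bigr)>2k$.
\end{lemma}
\begin{proof}
Exchanging $S$ with $S'$ and $d$ with $c-d$ preserves the distance, so assume that
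$d\le N$. If $d\le t$, each of the $t$ ones in the block $(10^t)^t$ of $\gamma(S)$
faces a zero. If $t<d\le N$, each one in the block $1^t$ faces a zero of $0^N$.
\end{proof}

\begin{theorem}
Under Hamming distance, \textsc{General $k$-Approximate Cover} and
\textsc{General $k$-Approximate Seed} are both NP-complete for binary strings.
\end{theorem}
\begin{proof}
Both problems are in NP. A certificate is the string $C$ together with, for seeds,
the extensions $X$ and $Y$, which can be taken shorter than $C$.

Let $T=\gamma(S_1)^2\gamma(S_2)^2\cdots\gamma(S_m)^2$, a string of polynomial
length. If $S$ is a consensus, then $\gamma(S)$ is a $k$-approximate cover of $T$.
Every $k$-approximate cover of length $c$ is also a $k$-approximate seed, as
$2c\le|T|$. It remains to obtain a consensus from a $k$-approximate seed $C$ of
length $c$.

A $k$-occurrence of $C$ that contains the first letter of the second half of the
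block $\gamma(S_i)^2$ lies inside that block. Hence
$\Ham(C,\rot_{d_i}(\gamma(S_i)))\le k$ for some $0\le d_i<c$. Any two of these $m$
shifted strings are at distance at most $2k$, so by Lemma~\ref{lem:sync} all the
$d_i$ have the same value $d$. Then $\rot_{-d}(C)$ is within distance $k$ of every
$\gamma(S_i)$, and its prefix of length $\ell$ is a consensus.
\end{proof}

\section{Conclusions}
Treating positions independently turns restricted approximate covers, seeds and
$k$-coverage into one problem about row minima. Our algorithm outputs
$\Theta(n^3)$ position costs, so it is within a logarithmic factor of optimal for
that intermediate problem. The original problems have only $\Oh(n^2)$ answers, and
we leave open whether they can be solved in subcubic time under edit distance.

\end{document}
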